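# Exact Groundstates for Antiferromagnetic Chains of Arbitrary Integer Spin with Nearest and Next-Nearest Neighbour Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integer spin we construct anisotropic chains with nearest and next-nearest neighbour pair interactions that have a unique, gapped matrix product ground state. For spin one they reduce to the model of Lange, Klümper and Zittartz. The next-nearest neighbour term is the Hamiltonian density of the integrable spin-$S$ XXZ chain. Apart from one special anisotropy, no other finite-range pair interaction beyond nearest neighbours admits these states, even as eigenstates and without any symmetry assumption. For spin one we also extend the known five-parameter family to nine parameters.

## 1 Introduction

The Haldane scenario [1] for integer spin chains consists of a unique ground state, a gap and exponentially decaying correlations. It was first established for the valence-bond-solid (VBS) chains [2–4]. Their ground states are matrix products, and anisotropic nearest neighbour models of this type are known for spin one [5], for spin two [6], and for all integer spins with quantum group symmetry [7].

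Much less is known about pair interactions between more distant spins. The standard parent Hamiltonians on three or more sites contain many-spin terms, and it is not clear when these can be avoided. Lange, Klümper and Zittartz [8] found a five-parameter family of spin-one chains with next-nearest neighbour pair interactions by solving the linear conditions explicitly. A long-ranged spin-one chain was studied in [9]. Sanz, Wolf, Pérez-García and Cirac [10] listed isotropic pair Hamiltonians with matrix product eigenstates for small spins and ranges, including one for the spin-two VBS state. Recently the eigenstate condition has been reduced to a local tensor equation [11], and the resulting parent Hamiltonians have been classified up to frustration-free terms [12]. These general results do not determine which solutions consist of pair terms only.

In this paper we solve the problem for a family of anisotropic VBS states of arbitrary integer spin. We start from the observation that the next-nearest neighbour term of [8] is the integrable Hamiltonian of Zamolodchikov and Fateev [13]. Its higher-spin analogues [14,15] turn out to give exact ground states for all $S$ (Theorem 1), and to be the only pair interactions beyond nearest neighbours that can do so (Theorem 2).

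The tools taken from integrable systems are Sutherland's relation [16], fusion [17], and the factorized action of the Lax operator familiar from Baxter's $Q$-operator [18]. The forms needed here are derived in the appendix.

## 2 Model

We consider a ring of $L$ spins of integer size $S\ge1$ and put $N=2S$. The anisotropy parameter is

$$a=q+q^{-1}>2\cos(\pi/N),\qquad q=e^{\eta},\tag{1}$$

with $\eta$ real, or imaginary with $|\eta|<\pi/N$. The isotropic point is $a=2$. We write

$$[x]=\frac{\sinh\eta x}{\sinh\eta},\qquad [n]!=[1]\cdots[n],\qquad B_k=\frac{[N]!}{[k]!\,[N-k]!}.$$

By (1), the numbers $[1],\dots,[N]$ are positive.

Let $P_n$ denote the polynomials of degree at most $n$. As in [3,7] we identify the states of one spin with $P_N$, the orthonormal $S^z$ eigenstates being

$$|k-S\rangle=\sqrt{B_k}\;z^k,\qquad k=0,\dots,N .$$

A state of the chain is then a polynomial in $z_1,\dots,z_L$. We shall refer to the three symmetries used in [8]:

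a) rotations about the $z$-axis,

b) the spin flip $|m\rangle\to|-m\rangle$, that is $z^k\to z^{N-k}$,

c) exchange of the two sites of a pair term.

The next-nearest neighbour interaction $K$ is defined for $k+l\le N$ by

$$K\,z_1^kz_2^l=(f_k+f_l)\,z_1^kz_2^l+\sum_{d=1}^{l}\rho_d(l)\,z_1^{k+d}z_2^{l-d}+\sum_{d=1}^{k}\rho_d(k)\,z_1^{k-d}z_2^{l+d},\tag{2}$$

$$f_k=\sum_{i=N-k+1}^{N}\frac{\cosh\eta i}{[i]},\qquad \rho_d(l)=\frac{(-1)^d}{[d]}\,\frac{B_{l-d}}{B_l}.$$

For $k+l\ge N$ it is defined by flip invariance. The two definitions agree at $k+l=N$. The operator $K$ is real and Hermitian, and has the symmetries a)–c). Up to scale and an additive constant it is the density of the integrable spin-$S$ XXZ chain [15], as equation (A.2) shows.

Our Hamiltonian is

$$\mathcal H=\sum_{j=1}^L h_{j-1,j,j+1},\qquad h_{j-1,j,j+1}=\tfrac12\,(h_{j-1,j}+h_{j,j+1})+t_j\,Q_j,\tag{3}$$

$$Q_j=K_{j-1,j+1}-C_{j-1,j}-C_{j,j+1}.\tag{4}$$

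The real couplings $t_j$ may depend on the site. The nearest neighbour operators $h$ and $C$ are specified in the next section. Only pair interactions occur in (3).

## 3 Matrix product ground states

Let

$$W_n(x,y)=\prod_{i=1}^n\left(x-q^{\,n+1-2i}y\right)=\sum_{k=0}^n(-1)^{n-k}\frac{[n]!}{[k]!\,[n-k]!}\,x^ky^{n-k},$$

and abbreviate $W=W_S=\sum_\beta w_\beta\,x^\beta y^{S-\beta}$. To each site we attach the matrix $(g_j)_{\alpha\beta}=w_\beta\,z_j^{S-\alpha+\beta}$, with $0\le\alpha,\beta\le S$. Our ansatz is

$$\psi=\mathrm{Trace}\,(g_1\otimes\cdots\otimes g_L)=\prod_{j=1}^LW(z_j,z_{j+1}),\tag{5}$$

where $\otimes$ combines matrix multiplication with the tensor product of the entries.

For $a=2$ this is the spin-$S$ VBS state. For $S=1$ the matrix $-\sqrt a\,g_j$ is that of [5,8] with $\sigma=1$. On even rings, the other signs of $a$ and $\sigma$ in [8] follow by products of one-site unitaries. The $q$-VBS state of [7] differs from (5) by a shift of the zeros of $W$, which destroys the reflection symmetry.

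Let $G_n$ be the span of the entries of $g_1\otimes\cdots\otimes g_n$, for $n\ge2$. All $w_\beta$ are non-zero, so

$$G_n=W(z_1,z_2)\cdots W(z_{n-1},z_n)\;P_S(z_1)\otimes P_S(z_n),\qquad \dim G_n=(S+1)^2 .$$

In particular $G_2$ consists of all two-site states divisible by $W(z_1,z_2)$. The factors $W(z_j,z_{j+1})$ are pairwise coprime. Hence the states that lie in $G_2$ on every bond form $G_n$ on an open chain, and are the multiples of $\psi$ on a ring with $L\ge3$.

Let $\Pi$ and $\Pi^{(3)}$ be the orthogonal projectors onto $G_2$ and $G_3$. For $h$ in (3) we take any Hermitian operator with $h\Pi=0$. The operator $C$ is fixed by the following identity.

**Proposition.** *For every $S$ and every $a$ in the range (1) there is exactly one Hermitian two-site operator $C$ with $(1-\Pi)C(1-\Pi)=0$ and*

$$\boxed{\;(K_{13}-C_{12}-C_{23})\;\big(g_1\otimes g_2\otimes g_3\big)=0\;}\tag{6}$$

*It has the symmetries a)–c).*

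The proof is in parts 1–3 of the appendix, and $C$ is given explicitly by (A.8). The mechanism is that $g\otimes g$, read as an operator from one of its sites to the other, is a fused Lax operator at a special value of the spectral parameter. Sutherland's relation then converts the action of $K$ into a derivative of this Lax operator, which involves neighbouring sites only.

## 4 Results

**Theorem 1.** *The state (5) satisfies $\mathcal H\psi=0$ for all $h$ and $t_j$. Suppose that for some $\theta>0$ and all $j$*

$$h_{j-1,j,j+1}\ \ge\ \theta\,\big(1-\Pi^{(3)}\big).\tag{7}$$

*Then $\psi$ is the unique ground state for every $L\ge3$, and the gap is at least $\theta\gamma$, where $\gamma>0$ depends only on $S$ and $a$. Its connected correlations decay exponentially in the thermodynamic limit.*

*Condition (7) holds whenever $h$ is positive definite on $G_2^\perp$ and the $|t_j|$ are small enough. For any given bounded $t_j$ it holds after such an $h$ is multiplied by a large enough constant.*

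*Proof.* By (6) each term of (3) annihilates $G_3$, so $\mathcal H\psi=0$. Since $\Pi^{(3)}\le\Pi_{12}$ and $\Pi^{(3)}\le\Pi_{23}$, condition (7) gives

$$\mathcal H\ \ge\ \theta\sum_j(1-\Pi_{j,j+1}).$$

By section 3 the sum on the right has kernel $\mathbb C\psi$.

We now use a standard theorem [4,19]. If a matrix product is injective, and the open-chain kernels of a sum of translated projectors are the spaces $G_n$, then the open-chain gaps have a positive lower bound independent of $n$. Injectivity also implies exponential decay of correlations [4]. Here injectivity is the statement $\dim G_2=(S+1)^2$. Knabe's inequality [20] transfers a uniform open-chain gap to all long rings, and each of the finitely many remaining rings has a positive gap. This defines $\gamma$.

Finally, if $h>0$ on $G_2^\perp$, then $h_{12}+h_{23}>0$ on $G_3^\perp$. Since $Q_j$ is Hermitian and vanishes on $G_3$, the last two assertions follow. ∎

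As in [8], condition (7) requires the diagonalization of a single three-site operator. It is sufficient for the ground state property; we do not claim that it is necessary. For even $L$ and $t_j=(-1)^jt$ the operator $C$ cancels from (3), leaving $\sum_jh_{j,j+1}+t\sum_j(-1)^jK_{j-1,j+1}$.

The next result shows that the interaction beyond nearest neighbours cannot be chosen differently.

**Theorem 2.** *Let $H$ be a Hermitian sum of one-site terms and of pair terms of range at most $R$, on a ring with $L\ge2R+5$. No symmetry and no translation invariance is assumed. Let $a\ne2\cos\frac{\pi}{N+1}$. Then $\psi$ is an eigenvector of $H$ if and only if*

$$\boxed{\;H=\sum_jt_j\,Q_j+H_1\;}\tag{8}$$

*where the $t_j$ are real and $H_1$ is a nearest neighbour Hamiltonian that has $\psi$ as an eigenvector. At the excluded value of $a$ the same holds if the pair terms have the symmetries a) and c).*

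The proof is in part 4 of the appendix. Thus all couplings at distance three or more vanish, and each pair at distance two has exactly one free coupling. What remains is the nearest neighbour problem, to which [11,12] apply. Some restriction on the range is needed, as the example $(S^z_{\rm total})^2$ shows.

**Spin one.** Put $X=S_1^xS_2^x+S_1^yS_2^y$ and $Z=S_1^zS_2^z$. For $S=1$, equation (2) reads

$$-aK=X-X^2+(1-a)(XZ+ZX)+\tfrac12(a^2-2)(Z-Z^2)+\tfrac12(a^2-4)\big((S_1^z)^2+(S_2^z)^2-2\big).$$

This is the Zamolodchikov–Fateev Hamiltonian. It is also the interaction fixed by conditions (iv)–(viii) of [8], with $t=-a\tilde\alpha_3$. The operator $C$ has the eigenvalue $(a^2-2)/2a$ on the two vectors of $G_2$ with $S^z=\pm1$, the eigenvalue $1/a$ on $z_1^2-z_2^2$, and $-1/a$ on $(z_1-z_2)^2$. A symmetric $h$ has three parameters. Together with $a$ and $t$ these are the five parameters of [8].

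This family is complete. *Every translation invariant spin-one Hamiltonian as in Theorem 2 that has the symmetries a)–c) and the eigenvector $\psi$ is, up to a constant, of the form (3) with constant $t_j$.* This is shown in part 5 of the appendix.

**The isotropic point.** For $a=2$ both $K$ and $C$ are functions of the total spin $J$ of the pair. Part 6 of the appendix gives

$$K_J=2\sum_{i=J+1}^{2S}\frac1i ,\tag{9}$$

which is the Takhtajan–Babujian Hamiltonian [14] with ferromagnetic sign. For $J\le S$,

$$C_J=\sum_{i=S+1}^{2S}\frac1i+\sum_{l=1}^{S-J}\frac{(-1)^l}{l}\,\frac{(S-l)!}{(S+l)!}\,\frac{(S-J)!\;(S+J+1)!}{(S-J-l)!\;(S+J+1-l)!},\tag{10}$$

and $C_J=0$ for $J>S$. For $S=2$ we obtain $K_J=\frac{25}6,\frac{13}6,\frac76,\frac12,0$ for $J=0,\dots,4$, and $C_J=-\frac16,-\frac1{12},\frac7{12}$ for $J=0,1,2$. This reproduces the spin-two solution of [10].

**Spin one without axial symmetry.** For $S=1$ we can also give up symmetry a). Let $|\mu\rangle$, $\mu=x,y,z$, be the Cartesian basis, let $\sigma^\mu$ be the Pauli matrices, and take $g=\sum_\mu\sqrt{v_\mu}\,\sigma^\mu|\mu\rangle$ with $v_\mu>0$. For $\mu\ne\nu$ let $\kappa$ denote the third index, and set

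$$K'=\sum_{\mu\ne\nu}\Big(v_\mu v_\nu\,|\mu\mu\rangle\langle\nu\nu|+\tfrac12(v_\kappa^2-v_\mu^2-v_\nu^2)\,|\mu\nu\rangle\langle\nu\mu|-\tfrac12v_\kappa^2\,|\mu\nu\rangle\langle\mu\nu|\Big).$$

With $\chi_\kappa(\tau)=2\delta_{\kappa\tau}-1$ we have $\sum_\kappa\chi_\kappa=-1$ and

$$\sigma^\nu\sigma^\tau\sigma^\mu=-\chi_\kappa(\tau)\,\sigma^\mu\sigma^\tau\sigma^\nu,\qquad \sigma^\nu\sigma^\tau\sigma^\nu=\chi_\kappa(\tau)\,\sigma^\mu\sigma^\tau\sigma^\mu .$$

Define $\varphi(\mu,\tau)=\frac12\sum_{\nu\ne\mu}v_\nu^2\chi_\kappa(\tau)$. Then $K'_{13}$ multiplies the component $|\mu\tau\mu\rangle$ of $g\otimes g\otimes g$ by $2\varphi(\mu,\tau)$. For $\mu\ne\nu$ it multiplies the component $|\mu\tau\nu\rangle$ by

$$-\tfrac12v_\kappa^2-\tfrac12(v_\kappa^2-v_\mu^2-v_\nu^2)\chi_\kappa(\tau)=\varphi(\mu,\tau)+\varphi(\nu,\tau).$$

Regarding $\varphi$ as a diagonal pair operator, we see that $K'_{13}-\varphi_{12}-\varphi_{32}$ annihilates $g\otimes g\otimes g$.

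This $g$ arises from the isotropic one by an invertible one-site map, so the properties of the spaces $G_n$ used above persist. Theorem 1 therefore holds with this operator in place of $Q_j$. A real $h$ that is invariant under $\pi$-rotations about the three axes has six parameters. With the two ratios of the $v_\mu$ and with $t$, we obtain a nine-parameter family of translation invariant chains. Its axially symmetric members, with $v_x=v_y=\frac a2v_z$, are the models of [8].

## Appendix

In parts 1 and 2 we take $q>0$, $q\ne1$. The resulting identities are rational in $a$ with no poles in the range (1), so they extend to that whole range.

### 1. Sutherland's relation

On $P_N$ define

$$s\,z^k=(k-S)z^k,\qquad Ez^k=[N-k]z^{k+1},\qquad Fz^k=[k]z^{k-1}.$$

Then $E=F^\dagger$ and $[E,F]=[2s]$. The flip exchanges $E$ with $F$ and reverses $s$. The Lax operator is

$$\mathcal L(u)=\begin{pmatrix}[u+s]&F\\E&[u-s]\end{pmatrix}.\tag{A.1}$$

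For a function of $\lambda$, a dot denotes $\frac{\sinh\eta}{\eta}\,\frac{d}{d\lambda}$ at $\lambda=0$. We claim that

$$[K,T(0)]=\dot T,\qquad T(\lambda)=\mathcal L_1(u+\lambda)\,\mathcal L_2(u-\lambda).\tag{A.2}$$

Call an operator function $Y(\lambda)$ *good* if $[K,Y(0)]=\dot Y$. Good functions form a flip-invariant algebra. It contains all functions of $M=s_1+s_2$ that are even in $\lambda$.

We first show that $\mathbb F_q=q^{\lambda+s_1}F_2+F_1q^{-\lambda-s_2}$ is good, which means

$$[K,\mathbb F_q(0)]=\sinh\eta\,\big(q^{s_1}F_2-F_1q^{-s_2}\big).\tag{A.3}$$

Let $k+l\le N$ and $2\le d\le l$. The coefficient of $z_1^{k+d-1}z_2^{l-d}$ in $[K,\mathbb F_q(0)]z_1^kz_2^l$ is

$$q^{k-S}\Big\{[l]\rho_{d-1}(l-1)-q^{d-1}[l-d+1]\rho_{d-1}(l)\Big\}+q^{S-l}\Big\{[k]-q^d[k+d]\Big\}\rho_d(l).$$

Put $\beta=B_{l-d}/B_l$. We use

$$[l]\frac{B_{l-d}}{B_{l-1}}=\beta[N-l+1],\qquad [l-d+1]\frac{B_{l-d+1}}{B_l}=\beta[N-l+d],\qquad q^i[x+i]-[x]=q^{x+i}[i].$$

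The first brace equals $(-1)^d\beta q^{N-l+d}$, and the second term equals $-(-1)^d\beta q^{k+S-l+d}$. The coefficient therefore vanishes.

For $d=1$ the first brace is replaced by $[l](f_{l-1}-f_l)=-\beta\cosh\eta(N-l+1)$. The sum is then $q^{k-S}[l]\sinh\eta$, as (A.3) requires. The terms with $d\le0$ follow by exchanging the sites and replacing $q$ by $1/q$, which leaves both sides of (A.3) unchanged.

This proves (A.3) in total degree at most $N$, for both $q$ and $1/q$. Taking the adjoint and applying the flip gives it in total degree at least $N+1$.

Now $T_{12}=(q^u\mathbb F_q-q^{-u}\mathbb F_{1/q})/(q-q^{-1})$ is good. So is the flip $\mathbb E_q=q^{\lambda-s_1}E_2+E_1q^{s_2-\lambda}$ of $\mathbb F_q$. Multiplying out gives

$$q\,\mathbb E_q\mathbb F_q-q^{-1}\mathbb F_q\mathbb E_q=(q^2-q^{-2})\,q^{-M}\Big(F_1E_2-\frac{2\cosh\eta(2\lambda+s_1-s_2)}{(q-q^{-1})^2}\Big)+\text{const}\cdot\cosh2\eta\lambda .$$

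The large bracket differs from $T_{11}$ by a $\lambda$-independent function of $M$, so $T_{11}$ is good. The entries $T_{21}$ and $T_{22}$ are the flips of $T_{12}$ and $T_{11}$. This proves (A.2).

### 2. Construction of $C$

Let $\langle x|=(x,1)$ be an auxiliary row vector. Evaluating on monomials $p=z^k$, one finds

$$(q-q^{-1})\,z\;\langle x|\mathcal L(u)\begin{pmatrix}-1\\y'\end{pmatrix}p(z)=q^{-N}(z-q^{S+u}x)(z-q^{S-u}y')\,p(qz)-(q\to q^{-1}).$$

Take $p=W_m(z,x)W_n(z,y)$ with $m+n=N$, and $u=m-S$. The right side becomes $W_{m+1}(z,x)W_{n-1}(z,y)$ times

$$(z-q^ny')(z-q^{-n}y)-(z-q^{-n}y')(z-q^ny)=z\,(q^n-q^{-n})(y-y').$$

Hence

$$\langle x|\mathcal L(m-S)\;W_m(z,x)W_n(z,y)=-[n]\,W_{m+1}(z,x)\,W_{n-1}(z,y)\,\langle y| .\tag{A.4}$$

Introduce $S$ auxiliary spaces and put $\mathbf L(\lambda)=\mathcal L^{(S)}(\lambda-1)\cdots\mathcal L^{(1)}(\lambda-S)$. Applying (A.4) for $m=0,\dots,S-1$ gives

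$$\langle x|^{\otimes S}\,\mathbf L(0)\,W_N(z,y)=\frac{[N]!}{[S]!}\,W(x,z)\,W(z,y)\,\langle y|^{\otimes S}.\tag{A.5}$$

The components $A_1(u)=x[u+s]+E$ and $A_2(u)=xF+[u-s]$ of $\langle x|\mathcal L(u)$ satisfy $A_1(u+1)A_2(u)=A_2(u+1)A_1(u)$. This follows from $[E,F]=[2s]$ on comparing powers of $x$. Therefore $\langle x|^{\otimes S}\mathbf L(\lambda)$ is symmetric in the auxiliary spaces. It can be expanded in the basis $e_\alpha$ defined by $\langle x|^{\otimes S}=\sum_\alpha x^\alpha e_\alpha$.

Define $\Lambda(\lambda;z_0,z_1,z_2,z_3)$ by expanding

$$\frac{[S]!}{[N]!}\,\langle z_0|^{\otimes S}\,\mathbf L_1(\lambda)\,W_N(z_1,z_2)$$

in this basis and replacing $e_\alpha$ by $w_\alpha z_3^{S-\alpha}$. This replacement sends $\langle y|^{\otimes S}$ to $W(y,z_3)$. The polynomial $\Lambda$ has degrees at most $(S,N,N,S)$ in $(z_0,z_1,z_2,z_3)$. By (A.5),

$$\Lambda(0)=W(z_0,z_1)W(z_1,z_2)W(z_2,z_3).$$

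The entries of $\mathbf L_1(\lambda)\mathbf L_3(-\lambda)$ are sums of products of entries of matrices $T$, so they are good:

$$[K_{13},\mathbf L_1\mathbf L_3]=\dot{\mathbf L}_1\mathbf L_3-\mathbf L_1\dot{\mathbf L}_3 .\tag{A.6}$$

Multiply (A.6) from the left by $\langle z_0|^{\otimes S}$, apply it to $W_N(z_1,z_2)W_N(z_3,z_4)$, and replace the remaining $e_\alpha$ by $w_\alpha z_5^{S-\alpha}$. Two observations identify the terms.

* Since $W_N(z_1,z_2)=\sum_m(-1)^{S-m}|m\rangle|-m\rangle$, and $K$ is real symmetric with the symmetries a) and b), $K_{13}$ acts on $W_N(z_1,z_2)W_N(z_3,z_4)$ in the same way as $K_{24}$.
* By (A.5), a factor $\mathbf L_3(0)$ turns an $e_\alpha$ on its left into $w_\alpha z_3^{S-\alpha}$, times $\frac{[N]!}{[S]!}W(z_3,z_4)W(z_4,z_5)$.

With $\Psi=\prod_{j=0}^4W(z_j,z_{j+1})$ we obtain

$$(K_{13}-K_{24})\Psi=\dot\Lambda(z_0,\dots,z_3)\,W(z_3,z_4)W(z_4,z_5)-W(z_0,z_1)W(z_1,z_2)\,\dot\Lambda(z_2,\dots,z_5).$$

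Divide by $\Psi$, write $\varepsilon=K_{13}\Psi/\Psi$ and $\Phi=\dot\Lambda/\Lambda(0)$, and denote variables by their indices. Then

$$\varepsilon(01234)-\Phi(0123)=\varepsilon(12345)-\Phi(2345).$$

The common value depends on neither $z_0$ nor $z_5$; call it $\Phi'(1234)$. It follows that

$$\varepsilon(01234)=\Phi(0123)+\Phi'(1234)=\Phi'(0123)+\Phi(1234).$$

Thus $\Phi'-\Phi$ is invariant under a shift of its variables, and is therefore constant.

To find the constant, let $z_0,z_2,z_4\to\infty$. Then $\varepsilon\to0$. In both $\Phi(0123)$ and $\Phi(1234)$ only the diagonal factor $\prod_{i=S+1}^N[\lambda-i]$ of $\mathbf L$ contributes, so both tend to $-f_S$. Hence

$$\varepsilon(01234)=\Phi(0123)+\Phi(1234)+2f_S .\tag{A.7}$$

The coefficients of $z_0^\alpha z_3^\beta$ in $\Lambda(0)$ form a basis of $G_2$. We may therefore define $C$ on $G_2$ by

$$C_{12}\,\Lambda(0)=\dot\Lambda+f_S\,\Lambda(0).\tag{A.8}$$

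Equation (A.7) is then exactly (6).

### 3. Hermiticity and uniqueness of $C$

Let $\mathcal T$ be the transfer matrix, with elements $\mathcal T_{\alpha\alpha',\beta\beta'}=\langle g_{\alpha\beta},g_{\alpha'\beta'}\rangle$. Let $\mathcal Z$ be the analogous matrix formed from the entries of $g\otimes g$ with the form $\langle\phi,C\phi'\rangle-\langle C\phi,\phi'\rangle$. Since $K$ is Hermitian, (6) implies

$$\mathcal Z\mathcal T+\mathcal T\mathcal Z=0 .\tag{A.9}$$

A similar contraction, leading to a commutator, is used in [12].

At $a=2$ the eigenvalues of $\mathcal T$ are, up to a common factor [3,21],

$$(-1)^i\,\frac{S!\,(S+1)!}{(S-i)!\,(S+i+1)!},\qquad i=0,\dots,S .$$

Their moduli are positive and strictly decreasing, so no two eigenvalues add up to zero. This remains true for $a$ near 2, and there (A.9) forces $\mathcal Z=0$. As $\mathcal Z$ is rational in $a$, it vanishes throughout (1).

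Thus $\Pi C\Pi$ is Hermitian. The operator $C\Pi+(C\Pi)^\dagger-\Pi C\Pi$ is then the required Hermitian extension of (A.8).

If two operators satisfy (6), their difference gives a function $D$ with $D(0123)+D(1234)=0$. Such a function is independent of its first argument, then of its second, and so on, and hence vanishes. So $C$ is unique. The rotations, the flip and the reflection preserve $K$, $G_2$ and $G_3$, and uniqueness therefore gives the symmetries a)–c). The Proposition is proved.

### 4. Proof of Theorem 2

Sufficiency follows from (6). For necessity we associate with a pair operator $b$ a bilinear map on $P_{N-1}\times P_{N-1}$,

$$\tilde b(p,r)=\Big(b\,\big[(z_1-x)p(z_1)\,(z_2-y)r(z_2)\big]\Big)\Big|_{z_1=x,\;z_2=y}.$$

Write $b\,z_1^kz_2^l=\sum_{d,d'}b_{d,d'}(k,l)\,z_1^{k+d}z_2^{l+d'}$, where elements leading out of the range $0,\dots,N$ are zero. With forward differences $\Delta$,

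$$\tilde b(z^k,z^l)=\sum_{d,d'}x^{k+1+d}\,y^{l+1+d'}\;\Delta_k\Delta_l\,b_{d,d'}(k,l).\tag{A.10}$$

The map $b\mapsto\tilde b$ is the tensor square of a one-site map whose kernel is the scalars. Hence $\tilde b=0$ exactly when $b$ is a sum of one-site terms.

**The longest term.** Let $b$ act on sites $i$ and $j=i+n$, where $n\ge2$ is the largest range present. The rational functions $(\text{term})\psi/\psi$ add up to a constant. Because $L\ge2n+5$, only $b\psi/\psi$ can depend on both $z_{i-1}$ and $z_{j+1}$. Its mixed difference in these two variables therefore vanishes.

The polynomials $W(z_{i-1},\cdot)$ span $P_S$. So the differences of the normalized polynomials $W(z_{i-1},\cdot)/W(z_{i-1},x)$ span the elements of $P_S$ that vanish at $x$. The same holds at site $j$, and we conclude that

$$\tilde b(U_w,U_{w'})=0,\qquad U_w=W(\cdot,w)\,P_{S-1},\qquad w=z_{i+1},\quad w'=z_{j-1}.\tag{A.11}$$

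The space $U_w$ contains $W_{N-1}(\cdot,q^\mu w)$ for $\mu=S-1,S-3,\dots,1-S$. As $w$ varies, these polynomials span $P_{N-1}$. For $n\ge3$ the variables $w$ and $w'$ are independent, so $\tilde b=0$ and $b$ consists of one-site terms. By descending induction we may assume that the range is at most two.

**Range two.** Now $w=w'$. For a bilinear form that vanishes on every $U_w\times U_w$, let $\Omega(w_1,w_2)$ be its value on $W_{N-1}(\cdot,w_1)$ and $W_{N-1}(\cdot,w_2)$. This polynomial determines the form and has degree at most $N-1$ in each variable.

For $q\ne1$ it vanishes on the $N-1$ distinct lines $w_1=q^{\mu-\mu'}w_2$. For $q=1$, the space $U_w$ contains $\partial_w^k(z-w)^{N-1}$ for $k\le S-1$, so $\Omega$ vanishes to order $N-1$ on the diagonal. In both cases $\Omega$ is a multiple of $W_{N-1}(w_1,w_2)$.

The form is thus a multiple of the one with matrix $\omega_k\delta_{k+l,N-1}$, where $\omega_k=(-1)^k[k]!\,[N-1-k]!$. By (A.10) there are numbers $c_{mn}$, with $0\le m,n\le N+1$ and zero otherwise, such that

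$$\Delta_k\Delta_l\,b_{d,d'}(k,l)=c_{k+1+d,\;l+1+d'}\;\omega_k\,\delta_{k+l,N-1}\qquad(0\le k,l\le N-1).\tag{A.12}$$

By (6), $K$ also has this form. Since $H$ is Hermitian we may take $b$ Hermitian, which means

$$\frac{b_{d,d'}(k,l)}{B_{k+d}B_{l+d'}}=\frac{\overline{b_{-d,-d'}(k+d,l+d')}}{B_kB_l}.\tag{A.13}$$

The part of $b$ that changes $S^z$ by $e=d+d'$ corresponds to the $c_{mn}$ with $m+n=N+1+e$. It suffices to treat $e\ge0$, because the other parts are the adjoints. Note that the excluded value of $a$ is the only one in (1) with $[N+1]=0$.

*Case $1\le e\le N$.* Put $p=N-1-l$ and $\gamma_p=c_{p+1+e,\,N-p}\,\omega_p$. Summing (A.12) over $k$ gives, for $0\le k\le N-e$,

$$\Delta_l\,b_{e,0}(k,l)=-\gamma_p\,\mathbf 1_{k\le p},\qquad \Delta_l\,b_{-e,0}(k+e,l)=\gamma'_p\,\mathbf 1_{p\le k+e-1}.$$

Here $\gamma_p=0$ for $p>N-e$, and $\gamma'_p=0$ for $p<e-1$. By (A.13) the two expressions vanish together.

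Suppose $\gamma_p\ne0$. Taking $k=0$ gives $p=e-1$ and $\gamma'_p\ne0$. Taking $k=N-e$ then gives $p=N-e$. This is impossible because $N$ is even. So $c_{mn}=0$ for $m\ge e+1$. Exchanging the sites gives the same for $n\ge e+1$, and together these cover all $m+n=N+1+e$.

*Case $e=N+1$.* By (A.12), both $b_{1,N}(k,0)$ and $b_{-1,-N}(k+1,N)$ are independent of $k$ for $0\le k\le N-1$, and the first equals $c_{N+1,N+1}\,\omega_{N-1}$. If it is non-zero, (A.13) forces $B_1/B_0=B_2/B_1$. But $B_1/B_0-B_2/B_1=[N+1]/[2]\ne0$. Hence $c_{N+1,N+1}=0$.

*Case $e=0$.* Summing (A.12) shows that $b_{1,-1}(k,l)=\phi(\max(k,N-l))$ and $b_{-1,1}(k,l)=\phi'(\max(N-k,l))$ for some functions $\phi,\phi'$. Equation (A.13) at $k=0$ gives

$$\phi(N-l)=\overline{\phi'(N-1)}\;B_1\,\frac{B_{l-1}}{B_l},\qquad 1\le l\le N .$$

Therefore $b_{1,-1}=t\,K_{1,-1}$ and $b_{-1,1}=\bar t\,K_{-1,1}$ for some complex $t$.

By (2), the mixed difference of $K_{1,-1}$ at $(0,N-1)$ is $[N+1]/[2]$, so $c_{2,N-1}\,\omega_0=t\,[N+1]/[2]$. On the other hand, $c_{2,N-1}\,\omega_1$ is the mixed difference of the real function $b_{0,0}$ at $(1,N-2)$. Hence $t$ is real.

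The operator $b-tK$ has no elements with $(d,d')=\pm(1,-1)$. By (A.12), its coefficients $c_{m,N+1-m}$ vanish for $m\ge2$ and for $m\le N-1$, that is, for all $m$.

If $[N+1]=0$, symmetry a) leaves only $e=0$, and symmetry c) gives $t=\bar t$ directly.

In every case $b-tK$ is a sum of one-site terms. Subtracting $\sum_jt_jQ_j$ from $H$ leaves a nearest neighbour Hamiltonian with eigenvector $\psi$. ∎

### 5. Completeness for spin one

Under the stated symmetries, $t_j$ is constant and $H_1=\sum_jb_{j,j+1}$ with a symmetric bond term $b$. On $G_2$ this $b$ has one eigenvalue $e_1$ on the two vectors with $S^z=\pm1$, and an eigenvalue $e_0$ on $z_1^2-z_2^2$. It maps $(z_1-z_2)^2$ to $e(z_1-z_2)^2+e'z_1z_2$.

The mixed difference argument of part 4, applied at range one, shows that $b\,[(z_1-z_2)(z_1-x)(z_2-y)]$ vanishes at $(z_1,z_2)=(x,y)$. Explicitly,

$$4e_1xy-e_0(x+y)^2+e(x-y)^2+e'xy=0 .$$

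So $e_0=e$ and $e'=4(e-e_1)$. Hence $b$ acts on $G_2$ as $\alpha+\beta\big((S_1^z)^2+(S_2^z)^2\big)$ for some constants $\alpha,\beta$. The state $\psi$ contains configurations with different numbers of zero spins, so $\beta=0$. Then $h=b-\alpha$ satisfies $h\Pi=0$.

### 6. The isotropic formulae

At $q=1$, equation (A.3) and its flip show that $K$ is $SU(2)$ invariant. In total degree at most $N$, equation (2) splits as $K=D_{12}+D_{21}$, where $D_{12}$ is linear over polynomials in $z_2$ and agrees with $K$ on polynomials in $z_1$ alone. This splitting is familiar from non-compact spin chains.

The operator $D_{12}$ commutes with translations and reduces to $z_1^k\mapsto f_kz_1^k$ at $z_2=0$. Hence $D_{12}(z_1-z_2)^k=f_k(z_1-z_2)^k$. As $(z_1-z_2)^k$ has spin $J=N-k$, this proves (9).

Next let $z_2\to\infty$ in $\varepsilon(01234)$. Then $K_{13}$ acts on $(z_0-z_1)^S(z_3-z_4)^S$, which has total degree $N$. Expanding in powers of $z_1-z_3$ gives $\varepsilon=\Xi(\xi_{0123})+\Xi(\xi_{1234})$, where

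$$\xi_{0123}=\frac{(z_0-z_3)(z_1-z_2)}{(z_0-z_1)(z_3-z_2)},$$

$$\Xi(\xi)=\sum_{k=0}^S\binom Sk\xi^k(1-\xi)^{S-k}f_{S-k}=f_S+\sum_{l=1}^S(-1)^l\binom Sl\frac{(l-1)!\,S!}{(S+l)!}\,\xi^l .$$

By Möbius invariance this holds for all $z_2$.

It remains to realize $\xi^l$ by an operator on $G_2\cong P_S\otimes P_S$. The invariant map

$$(z_1-z_2)\partial_1\partial_2+n(\partial_1-\partial_2):\ P_n\otimes P_n\to P_{n-1}\otimes P_{n-1}$$

sends $(z_1-z_2)^p$ to $p(2n-p+1)(z_1-z_2)^{p-1}$. It sends $(z_0-z_1)^n(z_2-z_3)^n$ to $n^2(z_3-z_0)(z_0-z_1)^{n-1}(z_2-z_3)^{n-1}$.

Apply it $l$ times, starting from $n=S$, and multiply by $(z_1-z_2)^l$. The resulting operator multiplies $(z_0-z_1)^S(z_2-z_3)^S$ by $\big(S!/(S-l)!\big)^2\xi_{0123}^l$. On spin $J$ its eigenvalue is

$$\frac{(S-J)!\,(S+J+1)!}{(S-J-l)!\,(S+J+1-l)!}$$

for $l\le S-J$, and zero otherwise. Substituting into $\Xi$ and using the uniqueness of $C$ gives (10).
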